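# A short proof of the Dorsch–Schulz-Baldes theorem on random Möbius dynamics, with a uniform error bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dorsch and Schulz-Baldes determined the radial law of the stationary measure of a random rotation of the unit disc, perturbed by disorder of size $\epsilon$ and absorption of size $\delta$. We give a short, self-contained proof. It improves their error $O(\epsilon+\delta/\epsilon)$ to $O(\epsilon+\delta)$, uniformly in the ratio $\delta/\epsilon^2$. Their expansion of the Lyapunov exponent follows in a few more lines, without any information on the radial law.

## 1. The theorem

Matrices act by $T\cdot z=(T_{11}z+T_{12})/(T_{21}z+T_{22})$. Let $\epsilon,\delta\ge0$ be sufficiently small and not both zero, and put
$$\tau=\epsilon+\delta,\qquad m=\epsilon^2+\delta .$$
Thus $\tau m$ is of the order $\epsilon^3+\epsilon\delta+\delta^2$.

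We consider random matrices $T=RM$ that map the closed unit disc $\overline{\mathbb D}$ into itself, where $R=\operatorname{diag}(e^{i\eta},e^{-i\eta})$ and
$$M=U+i\delta Q+O(\delta\tau),\qquad U=\mathbf 1+\epsilon P+O(\epsilon^2)\in \mathrm{SU}(1,1).\tag{H}$$
The random angle $\eta$ and the bounded random elements
$$P=\begin{pmatrix}ip&\bar\beta\\ \beta&-ip\end{pmatrix},\qquad Q=\begin{pmatrix}iq&\bar\xi\\ \xi&-iq\end{pmatrix}\qquad(p,q\in\mathbb R)$$
of $\mathrm{su}(1,1)$ do not depend on $\epsilon,\delta$. All $O$-constants are deterministic and depend only on the model, never on $\epsilon$, $\delta$, points of the disc, measures or test functions.

Put $\omega=e^{2i\eta}$, assume $\mathbb E\omega\ne1$ and $\mathbb E\omega^2\neq1$, and define
$$\mathcal C=\mathbb Eq,\qquad \mathcal D=\tfrac12\mathbb E|\beta|^2+\operatorname{Re}\frac{\mathbb E\beta\;\mathbb E(\omega\bar\beta)}{1-\mathbb E\omega}.$$
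A probability measure $\mu$ is *stationary* if $\int f\,d\mu=\mathbb E\int f(T\cdot z)\,d\mu$ for all continuous $f$. The Lyapunov exponent is $\gamma=\lim_N N^{-1}\mathbb E\log\|T_N\cdots T_1\|$, where the $T_n$ are independent copies of $T$.

**Theorem.** *Let $\mu$ be any stationary probability measure on $\overline{\mathbb D}$.*

**(a)** *If $\mathcal C>0$, then $\int|z|^2d\mu=O(\epsilon+\delta+\epsilon^2/\delta)$.*

**(b)** *If $\mathcal D>0$, then $\int|z|^2d\mu=1+O(\epsilon^{1/2}+\delta^{1/2}/\epsilon)$.*

**(c)** *If $\mathcal C,\mathcal D,\epsilon,\delta>0$, put*
$$\lambda=\frac{2\mathcal C\delta}{\mathcal D\epsilon^2},\qquad \varrho_\lambda(s)=\frac{\lambda}{(1-s)^2}\exp\Big(-\frac{\lambda s}{1-s}\Big).$$
*Then every $h\in C^2([0,1])$ satisfies*
$$\int h(|z|^2)\,d\mu=\int_0^1h(s)\varrho_\lambda(s)\,ds+\big(\|h'\|_\infty+\|h''\|_\infty\big)\,O(\epsilon+\delta).$$

**(d)** $\gamma=\mathcal C\delta+\mathcal D\epsilon^2+O(\epsilon^3+\epsilon\delta+\delta^2)$.

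### The setting of Dorsch and Schulz-Baldes is covered

In [DS, §1.3], $T$ preserves the disc and
$$M=\exp(\epsilon P+\epsilon^2P'+i\delta Q+W),$$
where the bounded matrix $P'$ and the remainder $W=O(\epsilon^3+\epsilon\delta+\delta^2)$ lie in $\mathrm{su}(1,1)$. Split $W$ into two real multiples of itself, $W_1=O(\epsilon^3)$ and $W_2=O(\delta\tau)$. Then (H) holds with $U=\exp(\epsilon P+\epsilon^2P'+W_1)$. Condition (H) also allows $W_2$ to be any complex matrix of size $O(\delta\tau)$; see §6 for more general remainders.

Further assumptions in [DS] make the stationary measure on the Riemann sphere unique. The compact invariant set $\overline{\mathbb D}$ carries a stationary measure, so this unique measure, the Furstenberg measure, is covered by the theorem.

### Previous results

Parts (a), (b) and (c) form the main theorem of [DS, Theorem 1], with the error $O(\epsilon+\delta/\epsilon)$ in (c). Part (d) is [DS, Theorem 4]. I know of no other proof of these two theorems.

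For $\delta=0$, part (d) goes back to [PF, JSS, SSS]; see also [M]. Part (c) says that $|z|^2/(1-|z|^2)$ is approximately exponentially distributed. In the diffusion approximation this law is known in physics, for reflection from an absorbing random medium [PK, BPB].

### What is new

We keep the outline of [DS]: derive an approximate identity for $\mu$, then solve a first-order differential equation. The proof is shorter for four reasons.

1. A deterministic conjugation makes $\mathbb E\beta=0$. This removes the refined oscillatory-phase estimate [DS, Lemma 10].
2. The classical formula for $1-|U\cdot z|^2$ replaces the Baker–Campbell–Hausdorff factorisation and the expansion of its factors [DS, Lemma 8].
3. The differential equation is solved by an integral that can be differentiated under the integral sign. This removes the boundary analysis by repeated use of l'Hôpital's rule [DS, Lemma 14].
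4. The Lyapunov exponent is computed from a harmonic function of $z$. No radial identity such as [DS, Corollary 13] is needed.

The error bound in (c) is also new. It remains useful when $\delta\ge\epsilon$, and its constant is independent of $\lambda$. The proof in [DS] does not track the dependence on $\lambda$.

Several ideas are borrowed. Lemma 2 is the oscillatory-phase argument of Pastur and Figotin [PF]. The conjugation in Lemma 1 is a first KAM step, used for circle maps by Malicet [M]. Sections 3 and 4 are an instance of Stein's method for the exponential law [CFR], with stationarity applied to an antiderivative as in Röllin [R]. No result of these papers is used in the proof.

## 2. Centring and phase averaging

**Lemma 1.** *It suffices to prove the theorem when $\mathbb E\beta=0$, in which case $\mathbb E|\beta|^2=2\mathcal D$.*

*Proof.* Let
$$\zeta=-\frac{\mathbb E\beta}{1-\mathbb E\omega},\qquad X=\begin{pmatrix}0&\bar\zeta\\ \zeta&0\end{pmatrix},\qquad S=e^{\epsilon X}\in\mathrm{SU}(1,1).$$
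The matrix $S^{-1}TS=R\,(R^{-1}S^{-1}R)MS$ preserves the disc. It satisfies (H) with the same $\eta$ and $Q$, and with $P$ replaced by $P+X-R^{-1}XR$. So $\beta$ is replaced by $\tilde\beta=\beta-\zeta\omega+\zeta$, which has mean zero. Since $\mathbb E(\beta-\zeta\omega)=-\zeta$,
$$\mathbb E|\tilde\beta|^2=\mathbb E|\beta-\zeta\omega|^2-|\zeta|^2=\mathbb E|\beta|^2-2\operatorname{Re}\big(\zeta\,\mathbb E(\omega\bar\beta)\big)=2\mathcal D .$$
Thus $\mathcal C$, $\mathcal D$ and $\gamma$ are unchanged. The measure $\mu$ is replaced by its image under $S^{-1}\cdot z=z+O(\epsilon)$. This changes $\int h(|z|^2)d\mu$ by $\|h'\|_\infty O(\epsilon)$, which (a), (b) and (c) all allow. ∎

From now on $\mathbb E\beta=0$.

**Lemma 2.** *Let $\varphi(z)=z^jk(|z|^2)$, with $j\in\{1,2\}$ and $k$ continuous. If $\varphi(M\cdot z)=\varphi(z)+O(\tau)$ on $\overline{\mathbb D}$, then $\int\varphi\,d\mu=O(\tau)$.*

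*Proof.* We have $\varphi(T\cdot z)=\omega^j\varphi(M\cdot z)=\omega^j\varphi(z)+O(\tau)$. Stationarity gives $(1-\mathbb E\omega^j)\int\varphi\,d\mu=O(\tau)$. ∎

## 3. The approximate identity

Write $s=|z|^2$ and $u=1-s$. To obtain uniformity in $\lambda$ we use the weight
$$w=w(s)=\frac{\epsilon^2u+\delta}{\epsilon^2+\delta}.$$
It is nonincreasing and $1$-Lipschitz on $[0,1]$, and $\max(u,\delta/m)\le w\le1$.

**Proposition 3.** *Let $F\in C^2([0,1])$ be real, with $F(0)=0$, $w|F'|\le1$ and $w^2|F''|\le1$. Then*
$$\int\big(\mathcal D\epsilon^2u^2F'(s)-2\mathcal C\delta F(s)\big)\,d\mu=O(\tau m).\tag{1}$$

*Proof.* **Step 1: the increment of $s$.** Put $a=U_{21}/U_{22}=\epsilon\beta+O(\epsilon^2)$. Then
$$\mathbb Ea=O(\epsilon^2),\qquad \mathbb E(a^2)=O(\epsilon^2),\qquad \mathbb E|a|^2=2\mathcal D\epsilon^2+O(\epsilon^3).\tag{2}$$
The classical identity for automorphisms of the disc gives
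$$1-|U\cdot z|^2=\frac{(1-|a|^2)\,u}{|1+az|^2}=u\Big(1-2\operatorname{Re}(az-a^2z^2)-|a|^2u+O(\epsilon^3)\Big).$$
By (H), $M\cdot z=U\cdot z+\delta(i\bar\xi-2qz-i\xi z^2)+O(\delta\tau)$. Since $\epsilon^2u+\delta=mw$, the increment $\Delta=|M\cdot z|^2-s=|T\cdot z|^2-s$ is
$$\Delta=2u\operatorname{Re}(az-a^2z^2)+|a|^2u^2+2\delta(1+s)\operatorname{Im}(\xi z)-4\delta qs+O(\tau mw).\tag{3}$$
In particular $\Delta=2u\operatorname{Re}(az)+O(mw)$. As $m\le\tau$, this yields
$$\Delta=O(\tau w),\qquad \tfrac12\Delta^2=u^2\big(|a|^2s+\operatorname{Re}(a^2z^2)\big)+O(\tau mw^2).\tag{4}$$
Below we divide by $w$. It vanishes only if $\delta=u=0$. At such points $\Delta=0$, and the pointwise conclusions (7) and (8) are trivial.

**Step 2: Taylor's formula.** Let $G(s)=F(s)/s=\int_0^1F'(\theta s)\,d\theta$, and let $g$ be a primitive of $G$. Note that $G+sG'=F'$. Since $w$ is nonincreasing,
$$|G|\le w^{-1},\qquad |G'|\le w^{-2},\qquad |(sG')'|=|F''-G'|\le2w^{-2}.\tag{5}$$
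By (4), $w\ge w(s)/2$ on the interval between $s$ and $s+\Delta$. For $r$ in this interval, the mean value theorem therefore gives
$$\begin{aligned}G(r)-G(s)&=O(\tau/w),\\ s\big(G'(r)-G'(s)\big)&=\big[rG'(r)-sG'(s)\big]-(r-s)G'(r)=O(\tau/w).\end{aligned}\tag{6}$$

For some such $r$,
$$g(s+\Delta)-g(s)=G(s)\Delta+\tfrac12G'(r)\Delta^2.$$
Insert (3) and (4). By (5), their remainders contribute $O(\tau m)$. The main term of $\frac12\Delta^2$ is $O(\epsilon^2u^2s)$, so by (6) we may replace its factor $G'(r)$ by $G'(s)$ at a cost of $O(\tau m)$. Collecting terms,
$$\begin{aligned}g(s+\Delta)-g(s)={}&|a|^2u^2F'-4\delta qF+O(\tau m)\\&+2\operatorname{Re}(az-a^2z^2)\,uG+\operatorname{Re}(a^2z^2)\,u^2G'+2\delta\operatorname{Im}(\xi z)\,(1+s)G.\end{aligned}\tag{7}$$

**Step 3: averaging.** By (2), the expectation of the second line of (7) is the real part of a linear combination, with constant coefficients $O(m)$, of
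$$z\,uG,\qquad z^2\,uG,\qquad z^2\,u^2G',\qquad z\,\tfrac{\delta}{m}(1+s)G .$$
Each of these has the form $\varphi=z^jk(s)$, with $|k|\le2$ by (5). Since $M\cdot z=z+O(\tau)$,
$$\varphi(M\cdot z)-\varphi(z)=z^j\big(k(s+\Delta)-k(s)\big)+O(\tau)=O(\tau).\tag{8}$$
To check the last equality, use the product rule for differences. The factors $u$ and $\frac\delta m(1+s)$ are $O(w)$ and change by $O(\tau w)$. The factor $u^2$ is $O(w^2)$ and changes by $O(\tau w^2)$. The factors $G$ and $G'$ are controlled by (5) and (6), and the extra $s$ needed for $G'$ is supplied by $|z^2|=s$.

By Lemma 2, the second line of (7) therefore contributes $O(\tau m)$ when we apply $\mathbb E\int d\mu$. The left side of (7) contributes zero, by stationarity. By (2), the first line contributes twice the left side of (1), up to $O(\tau m)$. ∎

## 4. Proof of (a), (b) and (c)

**Parts (a) and (b).** Take $F(s)=s$ in (1):
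$$\mathcal D\epsilon^2\int u^2d\mu-2\mathcal C\delta\int s\,d\mu=O\big(\tau(\epsilon^2+\delta)\big).$$
Dividing by $\mathcal C\delta$ gives (a). Dividing by $\mathcal D\epsilon^2$ gives $\int u^2d\mu=O(\epsilon+\delta/\epsilon^2)$, and (b) follows by Cauchy–Schwarz.

**Part (c).** We may assume that $h$ is real, that $|h'|,|h''|\le1$, and that $\int_0^1h\varrho_\lambda\,ds=0$. For $t\ge0$ and $s\in[0,1]$ define
$$\phi_t(s)=1-\frac{u}{1+tu}\in[0,1],\qquad F(s)=\int_0^\infty e^{-\lambda t}\,h(\phi_t(s))\,dt .$$
The map $t\mapsto\phi_t(0)=t/(1+t)$ carries the measure $\lambda e^{-\lambda t}dt$ to $\varrho_\lambda(s)ds$, so $F(0)=0$.

We have $\partial_s\phi_t=(1+tu)^{-2}$. By dominated convergence, $F\in C^2([0,1])$ and
$$F'=\int_0^\infty e^{-\lambda t}\frac{h'(\phi_t)}{(1+tu)^2}\,dt,\qquad F''=\int_0^\infty e^{-\lambda t}\Big(\frac{h''(\phi_t)}{(1+tu)^4}+\frac{2t\,h'(\phi_t)}{(1+tu)^3}\Big)dt .$$
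Since $u^2\partial_s\phi_t=\partial_t\phi_t$, integration by parts in $t$ gives
$$u^2F'-\lambda F=-h.\tag{9}$$

Put $L=1/\max(\lambda,u)$. Bounding either $e^{-\lambda t}$ or $(1+tu)^{-1}$ by $1$ in the integrals, we find
$$|F'|\le L,\qquad |F''|\le L+2L^2.\tag{10}$$
By the definition of $\lambda$,
$$wL=\frac{\epsilon^2}{m}\cdot\frac{u+\delta/\epsilon^2}{\max(\lambda,u)}\le\frac{\epsilon^2}{m}\Big(1+\frac{\mathcal D}{2\mathcal C}\Big).$$
As $w\le1$ and $\epsilon^2/m\le1$, both $w|F'|$ and $w^2|F''|$ are $O(\epsilon^2/m)$. Apply Proposition 3 to the corresponding multiple of $F$. Using $2\mathcal C\delta=\lambda\mathcal D\epsilon^2$ and (9), we obtain
$$\mathcal D\epsilon^2\int h(s)\,d\mu=O\Big(\tau m\cdot\frac{\epsilon^2}{m}\Big).$$
Hence $\int h(s)\,d\mu=O(\tau)$, which is (c). ∎

## 5. Proof of (d)

This part uses only §2. The product $\Pi=T_N\cdots T_1$ maps $\overline{\mathbb D}$ into itself. It has no pole there, so $|\Pi_{21}|<|\Pi_{22}|$. Evaluating at $0$ and at $1$ gives $|\Pi_{12}|\le|\Pi_{22}|$ and $|\Pi_{11}|\le3|\Pi_{22}|$. Therefore, with $z_0=0$ and $z_n=T_n\cdot z_{n-1}$,
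$$\log\|\Pi\|=\log|\Pi_{22}|+O(1)=\sum_{n=1}^N\log\big|(T_n)_{21}z_{n-1}+(T_n)_{22}\big|+O(1).$$
Let $\mu$ be a weak limit point of the averages of the laws of $z_0,\dots,z_{N-1}$. It is stationary, and
$$\gamma=\int\mathbb E\log|M_{21}z+M_{22}|\,d\mu .$$

By (H) and $|U_{22}|^2=1+|U_{21}|^2$,
$$|M_{22}|^2=1+\epsilon^2|\beta|^2+2\delta q+O(\tau m),\qquad b:=M_{21}/M_{22}=\epsilon\beta+O(m).$$
Since $\tau^2\le2m$, it follows that
$$\log|M_{21}z+M_{22}|=\tfrac12\epsilon^2|\beta|^2+\delta q+\operatorname{Re}\big(bz-\tfrac12b^2z^2\big)+O(\tau m).$$
Here $\mathbb Eb$ and $\mathbb E(b^2)$ are $O(m)$, while $\int z\,d\mu$ and $\int z^2d\mu$ are $O(\tau)$ by Lemma 2. Thus $\gamma=\mathcal D\epsilon^2+\mathcal C\delta+O(\tau m)$. ∎

## 6. A remark on the remainder

By Taylor's formula, (H) holds for every family $M(\epsilon,\delta)$ with uniformly bounded second derivatives, linear part $\mathbf 1+\epsilon P+i\delta Q$, and $M(\epsilon,0)\in\mathrm{SU}(1,1)$. This includes the Anderson and polymer models of [DS].

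One may also let $W$ in §1 be an arbitrary complex matrix of size $O(\tau m)$, with $T$ still preserving the disc. Then (H) holds with $O(\tau m)$ in place of $O(\delta\tau)$, and §§2, 3 and 5 hold with the constant weight $w\equiv1$. Parts (a), (b) and (d) are unchanged. By (10) with $L\le1/\lambda$, part (c) holds with the error $O\big((1+\lambda^{-2})(\epsilon+\delta)\big)$. So the structure of the remainder is used only for uniformity as $\lambda\to0$.
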